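\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm,nohead,foot=1cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{List}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}_{\lambda}}
\newcommand{\cE}{\mathcal{E}_{\lambda}}
\newcommand{\cD}{\mathcal{D}_{\lambda}}
\newcommand{\cQ}{\mathcal{Q}_{\lambda}}
\newcommand{\cK}{\mathcal{K}_{\lambda}}
\newcommand{\eq}{\mathrm{eq}}

\title{A Brownian particle in a microscopic periodic potential:\\ a proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the linear Boltzmann model of Clark and Dubois for a heavy particle that moves in a periodic potential and collides with a gas of light particles. For mass ratio $\lambda$, they proved that the momentum supplied by the potential up to times of order $\lambda^{-1}$ is $O(\lambda^{-1/4})$, and they deduced an Ornstein-Uhlenbeck limit. We give a short proof of both results. In equilibrium, the bound follows from a conserved quantity of the free motion and a forward-backward martingale decomposition. An occupation time estimate, obtained from the same decomposition, carries the bound over to every initial law with a finite second moment in momentum. The proof needs no splitting construction, ergodic theorem, or resolvent estimate.
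\end{abstract}

\section{Introduction}

A heavy particle in a gas of light particles receives many small kicks, and after rescaling its momentum follows an Ornstein-Uhlenbeck process; see~\cite{Holley,Durr} for derivations from mechanical models. Clark and Dubois~\cite{CD} studied how this picture is affected by a periodic force of very short period. Although the force is of order one, they showed that its time integral has size at most $\lambda^{-1/4}$ on the relaxation time scale, where $\lambda$ is the mass ratio. The momentum itself has size $\lambda^{-1/2}$, so the force disappears from the limit. The exponent $\frac14$ is optimal by the limit theorem of Clark~\cite{Further}. A related model without friction had been treated by Clark and Maes~\cite{Old}.

The proof in~\cite{CD} cuts the trajectory into life cycles by Nummelin splitting. It then controls, uniformly in $\lambda$, the number of cycles, the fractional moments of their durations, and the integral of the force over one cycle. The last step rests on the resolvent bounds of a companion article~\cite{Resolvent}. We know of no other proof in the literature.

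In this article we obtain the same results from Doob's inequality, applied to the equilibrium process in both directions of time. The only limit theorem that we quote is a textbook criterion for diffusion approximation, and it is not used in the bound on the force.

\subsection{Model and results}

Fix the mass $m$, inverse temperature $\beta$, and density $\eta$ of the gas, all positive. For $0<\lambda<1$ the test particle has mass $m/\lambda$. Its position and momentum form a right-continuous process $(X_t,P_t)$ which between collisions solves
\[
\frac{dX_t}{dt}=\frac{\lambda}{m}P_t,\qquad \frac{dP_t}{dt}=-V'\Big(\frac{X_t}{\lambda}\Big).
\]
Collisions leave the position unchanged and send the momentum from $p$ to $p'$ with rate density
\begin{equation}\label{Rates}
\cJ(p,p'):=\frac{\eta(1+\lambda)}{2m}\,|p'-p|\,\Big(\frac{\beta}{2\pi m}\Big)^{\frac12}
e^{-\frac{\beta}{2m}\left(\frac{1+\lambda}{2}p'-\frac{1-\lambda}{2}p\right)^2}.
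\end{equation}
Thus $P_t-P_0$ is the sum of the momentum jumps minus the drift
\[
D_t:=\int_0^t dr\,V'\Big(\frac{X_r}{\lambda}\Big).
\]
The limit process is the solution of
\begin{equation}\label{Limit}
d\mathfrak{p}_t=-\gamma\,\mathfrak{p}_t\,dt+\Big(\frac{2m\gamma}{\beta}\Big)^{\frac12}d\mathbf{B}_t,
\qquad \mathfrak{p}_0=0,\qquad \gamma:=8\eta\Big(\frac{2}{\pi m\beta}\Big)^{\frac12},
\end{equation}
with $\mathbf{B}$ a standard Brownian motion. The following hypotheses are in force throughout.

\begin{assumptions}\label{Assumptions}\text{ }
\begin{enumerate}
\item $V\in C^1(\R)$ is non-negative and periodic, with period $a>0$.
\item The law of $(X_0,P_0)$, which may depend on $\lambda$, satisfies $\sup_{\lambda<1}\E[P_0^2]<\infty$.
\end{enumerate}
\end{assumptions}

The next two statements are Thms.~1.2 and~1.3 of~\cite{CD}, where the initial law is fixed and has finite moments of all orders.

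\begin{theorem}\label{ThmDrift}
For each $T>0$ there is a $C>0$ such that for every $\lambda\in(0,1)$,
\[
\E\Big[\sup_{0\le t\le T}\big|\lambda^{\frac14}D_{\frac t\lambda}\big|\Big]\le C.
\]
Consequently $\sup_{0\le t\le T}|\lambda^{\frac12}D_{\frac t\lambda}|$ tends to zero in probability as $\lambda\searrow0$.
\end{theorem}

\begin{theorem}\label{ThmOU}
For each $T>0$, the processes $(\lambda^{\frac12}P_{\frac t\lambda})_{t\in[0,T]}$ converge in law to $(\mathfrak{p}_t)_{t\in[0,T]}$ in the uniform metric as $\lambda\searrow0$.
\end{theorem}

\subsection{Further discussion}

\subsubsection{Features of the dynamics}

Measure position in units of $a\lambda$, momentum in units of $(m/\beta)^{1/2}$, time in units of $a(m\beta)^{1/2}$, and $V$ in units of $\beta^{-1}$. This sets $m=\beta=a=1$ and replaces $\eta$ by $a\eta$, which we again call $\eta$ and leave arbitrary. We use these units from now on. The state $S_t=(X_t,P_t)$ may then be taken in $\Sigma:=\T\times\R$, where $\T=\R/\mathbb{Z}$. Between collisions it follows the flow of the Hamiltonian
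\[
H(x,p)=\tfrac12p^2+V(x),\qquad\text{and}\qquad D_t=\int_0^t dr\,V'(X_r).
\]
We call the motion between two collisions a \emph{flight}. Appendix~\ref{AppConstruction} checks that the process is well defined, and that the flow preserves Lebesgue measure, when $V$ is merely $C^1$.

The equilibrium density is $\Psi_\lambda:=e^{-\lambda H}/\int_\Sigma ds\,e^{-\lambda H(s)}$. Under it the momentum is a centered Gaussian with variance $\lambda^{-1}$. Since $V$ is bounded, there are $c,C>0$ independent of $\lambda$ with
\begin{equation}\label{Gibbs}
c\lambda^{\frac12}e^{-\frac{\lambda}{2}p^2}\le\Psi_\lambda(x,p)\le C\lambda^{\frac12}e^{-\frac{\lambda}{2}p^2}.
\end{equation}

\subsubsection{Strategy of the proof}

There are three steps in the proof of Thm.~\ref{ThmDrift}.

First, we subtract from $p$ a quantity that is conserved during flights, leaving a remainder $u(x,p)$ that decays like $|p|^{-1}$. Up to a bounded error, $D_t$ is the sum of the jumps of $u(S_t)$. In equilibrium such a sum obeys the same $L^2$ bound as a martingale, because its compensator cancels against that of the reversed process. Since $u$ is square integrable and $\Psi_\lambda=O(\lambda^{1/2})$, the variance per unit time is $O(\lambda^{1/2})$. This produces the exponent $\frac14$.

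Second, we pass to a uniformly distributed starting point in a momentum strip of width one. Changing the measure at time zero would cost a factor $\lambda^{-1/4}$. We instead restart the equilibrium process at the times in $[0,\lambda^{-1}]$ when it lies in the strip. This costs only a constant, because the $L^2$ norm of the occupation time is comparable to its mean.

Third, we pass to a deterministic starting point. A particle with enough energy circles the torus, so its next collision spreads its law over strips. A particle with less energy acquires enough after a few collisions.

\subsubsection{The techniques and their origins}

The forward-backward decomposition is due to Lyons and Zheng~\cite{LZ} and is closely related to the estimates of Kipnis and Varadhan~\cite{KV}. For non-reversible processes see Wu~\cite{Wu} and the book~\cite{KLO}, and for functionals that are odd under time reversal see~\cite{DFGW}. Lemma~\ref{LemMax} is an instance of this known method, proved here for completeness. Clark and Maes~\cite{Old} used a reversal symmetry in another way, to cancel the mean drift of low-energy incursions for reflection-symmetric potentials. No symmetry of $V$ is needed here. Functions that are constant on Hamiltonian orbits are standard in averaging theory; see, e.g.,~\cite{HP}.

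Several elementary ingredients are adapted from~\cite{CD}: the $O(|p|^{-1})$ bound on the momentum gained in a flight, the smoothing effect of a collision at high energy, and the computation of the moments of the jump rates. Occupation times are estimated in~\cite{CD,Further} through a Tanaka-type formula for $(2H)^{1/2}$, and we apply the same idea to $|p-k|$. What is new is the combination of the identity~(\ref{Identity}) with time reversal and with the restarting argument of Lem.~\ref{LemStrip}. Together these replace Sects.~2--5 of~\cite{CD} and the input from~\cite{Resolvent}.

\subsubsection{Conventions and organization of the article}

The constants $c,C>0$ may change from line to line and may depend on $V$, $\eta$, and $T$, but not on $\lambda$ or the initial state. We write $\E_s$ for expectation when $S_0=s$, and $\E_{\eq}$ when $S_0$ has density $\Psi_\lambda$. Also $\|Y\|_{\eq}:=\E_{\eq}[Y^2]^{1/2}$. The collision times are $t_1<t_2<\cdots$, the natural filtration is $\mathcal{F}_t$, and $\overline V:=\max V$.

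Section~\ref{SecReversal} derives a maximal inequality from time reversal, and Sect.~\ref{SecEq} applies it twice. Theorems~\ref{ThmDrift} and~\ref{ThmOU} are proved in Sects.~\ref{SecDrift} and~\ref{SecOU}. The calculus for the jump rates is collected in Sect.~\ref{SecMisc}.

\section{Time reversal}\label{SecReversal}

Define $\Pi_{\lambda,n}(p):=\int_\R dv\,v^n\cJ(p,p+v)$. The cases $n=0,1,2$ are the collision rate $\cE$, the collisional drift $\cD$, and the variance rate $\cQ$. The following facts are verified in Sect.~\ref{SecMisc}.

\begin{proposition}\label{PropRates}\text{ }
\begin{enumerate}
\item $\cJ(-p,-p')=\cJ(p,p')$ and $e^{-\frac\lambda2p^2}\cJ(p,p')=e^{-\frac\lambda2p'^2}\cJ(p',p)$.
\item $\cE(p)\ge c$, \ $|\cD(p)|\le C\lambda|p|(1+\lambda|p|)$, \ and \ $|\Pi_{\lambda,n}(p)|\le C(1+\lambda|p|)^{n+1}$ for $0\le n\le4$.
\item For each $R>0$ there are $c_R,C_R>0$ such that whenever $\lambda|p|\le R$,
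\[
c_R|v|e^{-v^2}\le\cJ(p,p+v)\le C_Re^{-|v|},\qquad v\in\R.
\]
\item As $\lambda\searrow0$ we have $\lambda^{-\frac12}\cD(\lambda^{-\frac12}y)\to-\gamma y$ and $\cQ(\lambda^{-\frac12}y)\to2\gamma$, locally uniformly in $y\in\R$.
\end{enumerate}
\end{proposition}

Let $\theta(x,p):=(x,-p)$. For fixed $t>0$, the reversed path is $\hat S_r:=\theta S_{(t-r)^-}$, $r\in[0,t]$, with the convention $S_{0^-}=S_0$.

\begin{lemma}\label{LemReverse}
If $S_0$ has density $\Psi_\lambda$, then $(\hat S_r)_{r\le t}$ and $(S_r)_{r\le t}$ have the same law. In particular, $S_t$ has density $\Psi_\lambda$ for every $t$.
\end{lemma}

\begin{proof}
Consider paths with exactly $n\ge0$ collisions in $[0,t]$, the $j$th of which changes the momentum from $p_j$ to $p_j'$. Such a path is determined by its initial state $s_0$, the times $t_j$, and the outgoing momenta $p_j'$. In these coordinates its law is
\begin{equation}\label{PathLaw}
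\Psi_\lambda(s_0)\,e^{-\int_0^t dr\,\cE(P_r)}\prod_{j=1}^n\cJ(p_j,p_j')\;ds_0\prod_{j=1}^n dp_j'\,dt_j.
\end{equation}
If $s_t$ is the final state, the reversed path has initial state $\theta s_t$, collision times $t-t_n,\dots,t-t_1$, and outgoing momenta $-p_n,\dots,-p_1$.

For fixed collision times, the map $(s_0,p_1',\dots,p_n')\mapsto(s_t,p_1,\dots,p_n)$ is obtained by alternately applying the Hamiltonian flow to the first entry and exchanging the current momentum with the next $p_j'$. Each of these operations preserves Lebesgue measure. Hence reversal preserves $ds_0\prod_j dp_j'\,dt_j$.

Reversal also preserves the density in~(\ref{PathLaw}). The exponential factor is unchanged because $\cE$ is even. Flights conserve energy, so $\frac12\sum_j(p_j'^2-p_j^2)=H(s_t)-H(s_0)$, and Part (1) of Prop.~\ref{PropRates} gives
\[
\Psi_\lambda(s_0)\prod_{j=1}^n\cJ(p_j,p_j')=\Psi_\lambda(\theta s_t)\prod_{j=1}^n\cJ(-p_j',-p_j).
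\]
This proves the first claim. The second follows since $S_t=\theta\hat S_0$ almost surely and $\Psi_\lambda\circ\theta=\Psi_\lambda$.
\end{proof}

For measurable $w:\Sigma\to\R$, define
\begin{align*}
(\cK w)(x,p)&:=\int_\R dp'\,\big(w(x,p')-w(x,p)\big)\cJ(p,p'),\\
\sigma_\lambda(w)^2&:=\int_\Sigma dx\,dp\,\Psi_\lambda(x,p)\int_\R dp'\,\big(w(x,p')-w(x,p)\big)^2\cJ(p,p').
\end{align*}
The sum of the jumps of $w(S_t)$ and its compensator are
\[
W_t^w:=\sum_{t_j\le t}\big(w(S_{t_j})-w(S_{t_j^-})\big)\qquad\text{and}\qquad A_t^w:=\int_0^t dr\,(\cK w)(S_r).
\]

\begin{lemma}\label{LemMax}
If $\sigma_\lambda(w)<\infty$, then for all $t>0$,
\[
\Big\|\sup_{r\le t}|W_r^w|\Big\|_{\eq}\le3\sigma_\lambda(w)\,t^{\frac12}
\qquad\text{and}\qquad
\Big\|\sup_{r\le t}|A_r^w|\Big\|_{\eq}\le3\sigma_\lambda(w)\,t^{\frac12}.
\]
\end{lemma}

\begin{proof}
The mean collision rate in equilibrium is finite, so $W^w$ and $A^w$ have integrable variation on $[0,t]$ by Cauchy-Schwarz. The compensated sum $M:=W^w-A^w$ is a martingale, and $\|M_t\|_{\eq}^2=t\sigma_\lambda(w)^2$ by stationarity.

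Construct $\hat M$ in the same way from the path $\hat S$ and the function $w\circ\theta$. By Part (1) of Prop.~\ref{PropRates}, we have $\sigma_\lambda(w\circ\theta)=\sigma_\lambda(w)$ and $\cK(w\circ\theta)=(\cK w)\circ\theta$. Lemma~\ref{LemReverse} shows that $\hat M$ is a martingale in the filtration of $\hat S$, with $\|\hat M_t\|_{\eq}^2=t\sigma_\lambda(w)^2$.

Since $(w\circ\theta)(\hat S_r)=w(S_{(t-r)^-})$, reversal changes the sign of each jump of $w$ and leaves the integrand of the compensator as it is. For every $r\le t$ that is not a collision time, we therefore have
\[
W_r^w-A_r^w=M_r\qquad\text{and}\qquad W_r^w+A_r^w=\hat M_{t-r}-\hat M_t.
\]
Adding and subtracting these equations shows that both suprema in the lemma are almost surely at most $\frac12\sup_{r\le t}|M_r|+\sup_{r\le t}|\hat M_r|$. Doob's $L^2$ inequality completes the proof.
\end{proof}

\section{Bounding integral functionals in equilibrium}\label{SecEq}

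\subsection{The momentum drift}

\begin{proposition}\label{PropEqDrift}
For all $t>0$,
\[
\Big\|\sup_{r\le t}|D_r|\Big\|_{\eq}\le C\big(1+\lambda^{\frac14}t^{\frac12}\big).
\]
\end{proposition}

\begin{proof}
With $y_+:=\max(y,0)$, set
\[
G(x,p):=\operatorname{sgn}(p)\sqrt{2\big(H(x,p)-\overline V\big)_+}\qquad\text{and}\qquad u(x,p):=p-G(x,p).
\]
The function $G$ is constant during each flight: it vanishes if $H\le\overline V$, and the momentum cannot change sign if $H>\overline V$. During flights, $u(S_t)$ thus has derivative $-V'(X_t)$. Accounting for the jumps gives
\begin{equation}\label{Identity}
D_t=u(S_0)-u(S_t)+W_t^u.
\end{equation}
Since $0\le p^2-G^2\le2\overline V$ and $pG\ge0$,
\[
|u(x,p)|=|p|-|G(x,p)|\le\min\Big(|p|,\frac{2\overline V}{|p|}\Big).
\]
So $u$ is bounded and square integrable on $\Sigma$, and it does not depend on $\lambda$.

By~(\ref{Gibbs}) and Part (2) of Prop.~\ref{PropRates}, we have $\Psi_\lambda\cE\le C\lambda^{\frac12}(1+\lambda|p|)e^{-\frac\lambda2p^2}\le C\lambda^{\frac12}$. The inequality $(y-z)^2\le2y^2+2z^2$ and the detailed balance relation in Part (1) now yield
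\[
\sigma_\lambda(u)^2\le4\int_\Sigma dx\,dp\,\Psi_\lambda(x,p)\,\cE(p)\,u(x,p)^2\le C\lambda^{\frac12}.
\]
Apply Lem.~\ref{LemMax} to the last term of~(\ref{Identity}).
\end{proof}

\subsection{The time spent in a strip}

For $k\in\mathbb{Z}$, define the strip $B_k$ and its occupation time by
\[
B_k:=\T\times[k,k+1)\qquad\text{and}\qquad L_k:=\int_0^{\frac1\lambda}dr\,1_{B_k}(S_r).
\]

\begin{proposition}\label{PropOcc}
For all integers $k$ with $|k|\le\lambda^{-\frac12}$, we have $\|L_k\|_{\eq}\le C\lambda^{-\frac12}$, with $C$ independent of $k$.
\end{proposition}

\begin{proof}
Take $w(x,p):=|p-k|$. Let $\epsilon(p)=1$ for $p\ge k$ and $\epsilon(p)=-1$ otherwise. By convexity, the expression
\[
|p+v-k|-|p-k|-\epsilon(p)v
\]
is non-negative. If $p\in[k,k+1)$ and $v\in[-3,-2]$, it equals $2(k-p-v)\ge2$. Integrate it against $\cJ(p,p+v)\,dv$ and use Part (3) of Prop.~\ref{PropRates} with $R=2$. The result is
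\[
c\,1_{B_k}\le\cK w+|\cD|,\qquad\text{and hence}\qquad cL_k\le A^w_{\frac1\lambda}+\int_0^{\frac1\lambda}dr\,|\cD(P_r)|.
\]
In equilibrium $\lambda^{\frac12}P_r$ is a standard Gaussian. Since $w$ is $1$-Lipschitz in $p$, Part (2) of Prop.~\ref{PropRates} gives
\[
\sigma_\lambda(w)^2\le\E_{\eq}[\cQ(P_0)]\le C\qquad\text{and}\qquad\|\cD(P_r)\|_{\eq}\le C\lambda^{\frac12}.
\]
By Lem.~\ref{LemMax} and Minkowski's inequality, both terms in the bound for $cL_k$ have norm at most $C\lambda^{-\frac12}$.
\end{proof}

\section{Bounds for the drift out of equilibrium}\label{SecDrift}

Fix $T>0$ and define
\[
F(s):=\E_s\Big[\sup_{t\le\frac T\lambda}|D_t|\Big],\qquad s\in\Sigma.
\]
Because $V'$ is bounded, we have the crude estimate
\begin{equation}\label{Crude}
F(s)\le C\lambda^{-1}.
\end{equation}

\subsection{Averaging the initial state over a strip}

\begin{lemma}\label{LemStrip}
There is a $C>0$ such that for all $k\in\mathbb{Z}$,
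\[
\int_{B_k}ds\,F(s)\le C\big(\lambda^{-\frac14}+k^2\big).
\]
\end{lemma}

\begin{proof}
For $|k|>\lambda^{-\frac12}$ this follows from~(\ref{Crude}), so assume $|k|\le\lambda^{-\frac12}$. Let $Z:=\sup_{t\le(T+1)/\lambda}|D_t|$. In equilibrium, the Markov property at a time $r\le\lambda^{-1}$ gives
\[
F(S_r)=\E_{\eq}\Big[\sup_{t\le\frac T\lambda}|D_{r+t}-D_r|\,\Big|\,\mathcal{F}_r\Big]\le2\,\E_{\eq}[Z\,|\,\mathcal{F}_r].
\]
Multiply by $1_{B_k}(S_r)$, take expectations, and integrate over $r\in[0,\lambda^{-1}]$. By stationarity,
\[
\frac1\lambda\int_{B_k}ds\,\Psi_\lambda(s)F(s)\le2\,\E_{\eq}[L_kZ]\le2\|L_k\|_{\eq}\|Z\|_{\eq}\le C\lambda^{-\frac12}\lambda^{-\frac14},
\]
where the last inequality uses Props.~\ref{PropEqDrift} and~\ref{PropOcc}. On $B_k$ we have $\lambda p^2\le4$, so $\Psi_\lambda\ge c\lambda^{\frac12}$ there by~(\ref{Gibbs}). The claim follows.
\end{proof}

Summing over the strips, we obtain for every $p\in\R$
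\begin{equation}\label{Averaged}
\int_\Sigma dx'\,dp'\,e^{-|p'-p|}F(x',p')\le C\sum_{k\in\mathbb{Z}}e^{-|k-p|}\big(\lambda^{-\frac14}+k^2\big)\le C\big(\lambda^{-\frac14}+p^2\big).
\end{equation}

\subsection{Proof of Thm.~\ref{ThmDrift}}

\begin{proof}[Proof of Thm.~\ref{ThmDrift}]
We show that
\begin{equation}\label{Pointwise}
F(x,p)\le C\big(\lambda^{-\frac14}+p^2\big)\qquad\text{for all }(x,p)\in\Sigma.
\end{equation}
The theorem then follows by integrating against the initial law. Since $\cE\ge c$, the first collision time satisfies $\E_s[t_1]\le C$. As $V'$ is bounded, restarting the process at $t_1$ gives
\begin{equation}\label{FirstStep}
F(s)\le C+\E_s[F(S_{t_1})].
\end{equation}
Let $(\mathbf{x}_t,\mathbf{p}_t)$ be the collision-free trajectory starting from $s=(x,p)$. Call $s$ \emph{fast} if $H(s)\ge\overline V+\frac12$, and \emph{slow} otherwise.

\vspace{.25cm}
\noindent(i). Suppose that $s$ is fast. By~(\ref{Crude}) we may assume $|p|\le\lambda^{-\frac12}$. Conservation of energy shows that $\mathbf{p}_t$ has constant sign and that $|\mathbf{p}_t|$ stays in $[v_0,v_0+b]$, where
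\[
v_0:=\big(2H(s)-2\overline V\big)^{\frac12}\ge1\qquad\text{and}\qquad b:=(2\overline V)^{\frac12}.
\]
In one unit of time the trajectory thus passes each point of $\T$ at most $v_0+b+1$ times, always with speed at least $v_0$. For measurable $f\ge0$ on $\T$ and $n\ge0$, a change of variables gives
\begin{equation}\label{Winding}
\int_n^{n+1}dt\,f(\mathbf{x}_t)\le\frac{v_0+b+1}{v_0}\int_\T dx'\,f(x')\le(b+2)\int_\T dx'\,f(x').
\end{equation}
Moreover $|\mathbf{p}_t-p|\le b$, so $\cJ(\mathbf{p}_t,p')\le Ce^{-|p'-p|}$ by Part (3) of Prop.~\ref{PropRates} with $R=1+b$. Therefore
\begin{align*}
\E_s[F(S_{t_1})]&=\int_0^\infty dt\,e^{-\int_0^t dr\,\cE(\mathbf{p}_r)}\int_\R dp'\,\cJ(\mathbf{p}_t,p')F(\mathbf{x}_t,p')\\
&\le C\int_0^\infty dt\,e^{-ct}\int_\R dp'\,e^{-|p'-p|}F(\mathbf{x}_t,p')\\
&\le C\int_\Sigma dx'\,dp'\,e^{-|p'-p|}F(x',p'),
\end{align*}
where the last step sums~(\ref{Winding}) with the weights $e^{-cn}$. With~(\ref{Averaged}) and~(\ref{FirstStep}), this proves~(\ref{Pointwise}) for fast states.

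\vspace{.25cm}
\noindent(ii). Suppose that $s$ is slow. Then $|\mathbf{p}_t|\le\ell:=(2\overline V+1)^{\frac12}$ for all $t$. Given $t_1=t$, the momentum jump $v$ has density $\cJ(\mathbf{p}_t,\mathbf{p}_t+v)/\cE(\mathbf{p}_t)$. By Parts (2) and (3) of Prop.~\ref{PropRates}, this density lies between $c|v|e^{-v^2}$ and $Ce^{-|v|}$. The upper bound gives $\E_s[P_{t_1}^2]\le C$. Any jump $v\ge2\ell$ leads to a fast state, so the lower bound shows that $S_{t_1}$ is fast with probability at least some $\delta>0$ independent of $s$ and $\lambda$.

Let $F^*$ be the supremum of $F$ over slow states, which is finite by~(\ref{Crude}). Using case (i) in~(\ref{FirstStep}) and taking the supremum over slow $s$, we find
\[
F^*\le C\lambda^{-\frac14}+(1-\delta)F^*.
\]
Hence $F^*\le C\delta^{-1}\lambda^{-\frac14}$, which completes the proof of~(\ref{Pointwise}).
\end{proof}

\section{The Ornstein-Uhlenbeck limit}\label{SecOU}

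As in~\cite[Sect.~6]{CD}, only the drift and variance of the collisions remain to be identified. We use the following special case of~\cite[Ch.~7, Thm.~4.1]{EK}. Its hypotheses are localized, so no moment bounds on the energy are required.

\begin{theorem}[Ethier and Kurtz]\label{ThmEK}
Let $Y^n$ be real c\`adl\`ag processes with $Y_0^n\to0$ in probability. Let $\mathbf{b}^n,\mathbf{a}^n$ be continuous processes starting at zero, with $\mathbf{a}^n$ non-decreasing. Assume that $Y^n-\mathbf{b}^n$ and $(Y^n-\mathbf{b}^n)^2-\mathbf{a}^n$ are local martingales in the filtration generated by $(Y^n,\mathbf{b}^n,\mathbf{a}^n)$. For $R,T>0$, put
\[
\tau:=T\wedge\inf\{t:\ |Y^n_t|\ge R\text{ or }|Y^n_{t^-}|\ge R\}.
\]
Suppose that for all $R,T>0$, as $n\to\infty$,
\begin{enumerate}[(i).]
\item $\sup_{t\le\tau}\big|\mathbf{b}^n_t+\gamma\int_0^t dr\,Y_r^n\big|$ and $\sup_{t\le\tau}|\mathbf{a}^n_t-2\gamma t|$ tend to zero in probability;
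\item $\E\big[\sup_{t\le\tau}|Y^n_t-Y^n_{t^-}|^2\big]\to0$.
\end{enumerate}
Then $Y^n$ converges in law, in the Skorokhod space $D([0,\infty))$, to the solution of $d\mathfrak{p}_t=-\gamma\mathfrak{p}_t\,dt+(2\gamma)^{\frac12}d\mathbf{B}_t$ with $\mathfrak{p}_0=0$.
\end{theorem}

\begin{proof}[Proof of Thm.~\ref{ThmOU}]
Along any sequence $\lambda\searrow0$, take $Y_t:=\lambda^{\frac12}P_{\frac t\lambda}$ and
\[
\mathbf{b}_t:=-\lambda^{\frac12}D_{\frac t\lambda}+\int_0^t dr\,\lambda^{-\frac12}\cD(\lambda^{-\frac12}Y_r),
\qquad
\mathbf{a}_t:=\int_0^t dr\,\cQ(\lambda^{-\frac12}Y_r).
\]
By List~\ref{Assumptions}, $Y_0\to0$ in $L^2$. The process $Y-Y_0-\mathbf{b}$ is the compensated sum of the jumps of $Y$. It is a locally square integrable martingale with predictable quadratic variation $\mathbf{a}$, localized by the exit times of $Y$ from bounded intervals. This gives the martingale hypotheses of Thm.~\ref{ThmEK}.

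Condition (i) follows from Thm.~\ref{ThmDrift} and Part (4) of Prop.~\ref{PropRates}. For (ii), bound the largest fourth power of a jump by the sum of the fourth powers. Part (2) of Prop.~\ref{PropRates} then gives
\[
\E\Big[\sup_{t\le\tau}|Y_t-Y_{t^-}|^4\Big]\le\lambda^2\,\E\Big[\int_0^{\frac\tau\lambda}dr\,\Pi_{\lambda,4}(P_r)\Big]\le CT\lambda(1+R)^5\longrightarrow0.
\]
Thus $Y$ converges in law to $\mathfrak{p}$ in the Skorokhod topology. Skorokhod convergence to a continuous path is uniform on compact intervals. By the Skorokhod representation theorem, the convergence in law therefore also holds for the uniform metric on $[0,T]$.
\end{proof}

\section{Proofs for the jump rates}\label{SecMisc}

\begin{proof}[Proof of Prop.~\ref{PropRates}]
Let $g$ be the standard Gaussian density and $q(p,p'):=\frac{1+\lambda}2p'-\frac{1-\lambda}2p$. In our units,~(\ref{Rates}) reads
\begin{equation}\label{RatesAgain}
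\cJ(p,p+v)=\frac{\eta(1+\lambda)}2|v|\,g(q),\qquad q=q(p,p+v)=\lambda p+\frac{1+\lambda}2v.
\end{equation}
Taking $q$ as the variable of integration yields
\begin{equation}\label{Moments}
\Pi_{\lambda,n}(p)=\eta\Big(\frac2{1+\lambda}\Big)^{n+1}\phi_n(\lambda p),
\qquad
\phi_n(y):=\int_\R dq\,(q-y)^n|q-y|\,g(q).
\end{equation}

\noindent Part (1): The first symmetry holds because $g$ is even. The second follows from the identity
\begin{equation}\label{Elastic}
\lambda p^2+q(p,p')^2=\frac{(1+\lambda)^2}4(p^2+p'^2)-\frac{1-\lambda^2}2pp'=\lambda p'^2+q(p',p)^2.
\end{equation}

\noindent Part (2): We have $|\phi_n(y)|\le C(1+|y|)^{n+1}$ for $n\le4$. The function $\phi_0$ is even and convex, so $\phi_0\ge\phi_0(0)=(2/\pi)^{\frac12}$. Finally, $\phi_1(0)=0$ and $\phi_1'=-2\phi_0$, so $|\phi_1(y)|\le C|y|(1+|y|)$. Insert these bounds in~(\ref{Moments}).

\vspace{.25cm}
\noindent Part (3): If $\lambda|p|\le R$, then $\frac18v^2-R^2\le q^2\le2v^2+2R^2$ in~(\ref{RatesAgain}). Both bounds follow.

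\vspace{.25cm}
\noindent Part (4): The functions $\phi_1'$ and $\phi_2$ are continuous, with $\phi_1'(0)=-2(2/\pi)^{\frac12}$ and $\phi_2(0)=2(2/\pi)^{\frac12}$. By~(\ref{Moments}), the two limits hold locally uniformly and equal $4\eta\phi_1'(0)y=-\gamma y$ and $8\eta\phi_2(0)=2\gamma$.
\end{proof}

\appendix

\section{Construction of the process}\label{AppConstruction}

\noindent\emph{The flow.} Since $V'$ is bounded and continuous, Hamilton's equations have global solutions, and each solution conserves $H$. Let $\Sigma_0$ be the set of states whose energy is not a critical value of $V$. The critical values of a $C^1$ function on $\T$ form a compact null set. Hence, for each $x$, we have $(x,p)\in\Sigma_0$ for almost every $p$.

Near a point of $\Sigma_0$, either $p\ne0$ and $(x,H)$ are $C^1$ coordinates, or $V'(x)\ne0$ and $(p,H)$ are $C^1$ coordinates. In both cases the motion at fixed energy solves a scalar autonomous equation with a continuous, non-vanishing right side, so it is unique. In these coordinates Lebesgue measure is $dH\,dx/|p|$ or $dH\,dp/|V'(x)|$. Both equal $dH\,dt$, where $dt$ is the time element along the orbit. The flow on $\Sigma_0$ therefore preserves Lebesgue measure.

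Almost surely the process lies in $\Sigma_0$ from its first collision on, and in equilibrium it does so from time zero. For an initial state outside $\Sigma_0$, any measurably chosen solution may serve as the first flight. Our estimates do not depend on that choice.

\vspace{.25cm}
\noindent\emph{Non-explosion.} Fix $\lambda$. By~(\ref{Elastic}), a collision raises $H$ by at most $q^2/(2\lambda)$. The substitution used in~(\ref{Moments}) then gives
\[
(\cK H)(x,p)\le\frac{\eta}{\lambda}\int_\R dq\,q^2|q-\lambda p|\,g(q)\le C_\lambda\big(1+H(x,p)\big)
\]
for some finite $C_\lambda$. Hence $e^{-C_\lambda t}(1+H(S_t))$, stopped at the $n$th collision, is a non-negative supermartingale for each $n$. By the maximal inequality, the energy is almost surely bounded on $[0,t\wedge\sup_nt_n)$ for each finite $t$. The collision rate is bounded on sets of bounded energy, so $t_n\to\infty$ almost surely.

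\end{document}
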